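\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\pfr}{\mathfrak{p}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\rhobar}{\bar{\rho}}
\newcommand{\taubar}{\bar{\tau}}
\DeclareMathOperator{\Aut}{Aut}
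\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}

\title{Generic local deformation rings for reductive groups when $l \neq p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shotton showed that the deformation ring of a sufficiently general tame mod $l$ representation of the Galois group of a $p$-adic field, $l \neq p$, is formally smooth over a finite algebra. We give a criterion for such a description, for every $L$-group, every $l \neq p$ and any ramification, and we identify the algebra. The criterion is necessary as well as sufficient for $GL_n$, and for any group when $l$ is prime to the orders of the Weyl group and the component group. As a consequence, we show that outside type $A$ the description can fail on a nonempty open subset of the special fibre of the moduli space of parameters.
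\end{abstract}
\maketitle

\section{Introduction}

We study the framed deformation ring $R_{\rhobar}$ of a continuous homomorphism $\rhobar : G_F \to G(\FF)$. Here $F$ is a $p$-adic field with residue field of order $q$, $l \neq p$ is a prime, $\FF = \overline{\FF}_l$, and $\Oc$ is an $l$-adic coefficient ring with residue field $\FF$. The group $G = G^\circ \rtimes Q$ is an $L$-group over $\Oc$: $G^\circ$ is split reductive, of relative dimension $d$ and with Weyl group $W$, and $Q$ is a finite group acting by pinned automorphisms.

For $G = GL_n$ and $\rhobar$ tame and `$f$-distinguished', the main theorem of \cite{Sho22} shows that $R_{\rhobar}$ is formally smooth over a finite $\Oc$-algebra that records the action of inertia. In \cite{Sho24} this is extended to tame parameters for unramified groups, when $G^\circ$ has smooth centre and simply connected derived group, on those components of the special fibre where inertia is regular in a Levi subgroup. The remaining components, which come from disconnected centralizers and from non-regular distinguished unipotent classes, are left open there. Cotner \cite{Cot} has shown that the hypotheses on $G^\circ$ cannot simply be dropped. Our aim is to find exactly where a description of the following kind holds.

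\begin{definition*}
We call $\rhobar$ \emph{inertially finite} if there is a finite $\Oc$-subalgebra $B \subset R_{\rhobar}$ such that $R_{\rhobar} = B[[t_1, \ldots, t_d]]$ and the restriction of the universal lift to the inertia group $I_F$ is strictly conjugate to a homomorphism $I_F \to G(B)$.
\end{definition*}

Let $F_\infty = \bigcup F_k$ be the unramified $\ZZ_l$-extension of $F$, where $[F_k : F] = l^k$. Put $\Gamma = G_{F_\infty}$ and $\taubar = \rhobar|_\Gamma$.

\begin{definition*}
We call $\rhobar$ \emph{generic} if the centralizer of $\taubar$ in $G^\circ_\FF$ is smooth and, for every finite quotient $\Gamma'$ of $\Gamma$ through which $\taubar$ factors, the $G^\circ$-orbit of $\taubar$ is an open subset of the scheme $\Hom(\Gamma', G_\FF)$.
\end{definition*}

\begin{theoremA}[Theorem~\ref{thm:main}]
Let $G$, $l$ and $\rhobar$ be arbitrary. If $\rhobar$ is generic, then $\taubar$ has a universal unframed deformation ring $\Oc[[x_1, \ldots, x_s]]$. If $\theta$ is the automorphism induced by a generator of $\Gal(F_\infty/F)$, then
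\[ B = \Oc[[x_1, \ldots, x_s]]/(\theta x_1 - x_1, \ldots, \theta x_s - x_s) \]
is reduced and finite flat over $\Oc$, and $\rhobar$ is inertially finite with $R_{\rhobar} = B[[t_1, \ldots, t_d]]$.

Conversely, if $\rhobar|_{G_{F_k}}$ is inertially finite for all $k$, then $\rhobar$ is generic.
\end{theoremA}

This applies on all the components treated in \cite{Sho22, Sho24} (Remark~\ref{rem:old}), and on others, where new algebras $B$ appear (Section~\ref{sec:coxeter}). For $GL_n$ we can say more. Let $B_{q,k}$ be the local ring at the identity of the $q$-fixed subscheme of $\mathbb{G}_m^k/S_k$, as in \cite{Sho22}.

\begin{theoremB}[Theorem~\ref{thm:gln}]
Let $G = GL_n$, with $l$ and $\rhobar$ arbitrary. Write $\taubar = \bigoplus V_i$ with each $V_i$ indecomposable. The following are equivalent:
\begin{enumerate}
\item $\rhobar$ is generic;
\item $R_{\rhobar}$ is formally smooth over some finite $\Oc$-algebra;
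\item $\Spec(R_{\rhobar} \otimes \FF)$ is irreducible;
\item $R_{\rhobar}[1/l]$ is regular;
\item $\Ext^1_\Gamma(V_i, V_j) = 0$ for all $i \neq j$.
\end{enumerate}
When they hold, $B$ is an explicit tensor product of rings $B_{q',k}$, with $q'$ a power of $q$.
\end{theoremB}

For connected $G$, let $\Xf^G = \{(\Phi, \Sigma) \in G^2 : \Phi\Sigma\Phi^{-1} = \Sigma^q\}$ be the moduli space of tame parameters. Every point of $\Xf^{GL_n}_\FF$ is a smooth point of some reduced irreducible component, so (3) says that it lies on no other. Thus the conclusion of Shotton's theorem holds precisely away from the intersections of components.

For other groups we can remove the tower of fields from the converse in Theorem~A.

\begin{theoremC}[Theorem~\ref{thm:converse}]
If $l \nmid |W||Q|$, then $\rhobar$ is inertially finite if and only if it is generic.
\end{theoremC}

It follows that the results of \cite{Sho24} cannot be extended to all components.

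\begin{theoremD}[Propositions~\ref{prop:density} and~\ref{prop:sp4}]
Suppose that $G$ is connected, $l \nmid |W|$ and $l \mid q+1$. Then the inertially finite points are dense in $\Xf^G_\FF$ if and only if every simple factor of $G$ has type $A$. For $G = Sp_4$ there is a nonempty open subset of $\Xf^G_\FF$ on which $R_{\rhobar}$ is not formally smooth over any finite $\Oc$-algebra.
\end{theoremD}

The point of passing to $\Gamma$ is that it has $l$-cohomological dimension one, so that the deformations of $\taubar$ are unobstructed. The most delicate result is Theorem~C. There the versal deformation space of $\taubar$ becomes a Slodowy slice in a graded Lie algebra. We compare the congruence ideal of a minimally ramified lift with a number computed from the degrees of Vinberg's invariants, and find that a non-generic $\rhobar$ must have a lift with larger monodromy.

We do not know whether Theorem~C holds for all $l$ when $G \neq GL_n$. Nor do we classify, for such $G$, the $\rhobar$ satisfying the weaker condition (2) of Theorem~B.

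Several of the ingredients are well known. The use of lifting of automorphisms to prove representability is due to Schlessinger \cite{Sch}. Genericity is modelled on the open orbit condition for Weil--Deligne representations in characteristic zero, and (5) above is a mod $l$ form of Zelevinsky's condition that segments be unlinked. The lift in Lemma~\ref{lem:minimal} is a variant of the minimally ramified lifts of \cite{CHT, BCT}. Lemma~\ref{lem:trace} combines the idea of the coherent Lefschetz fixed point formula with a theorem of Tate familiar from Wiles's numerical criterion.

\subsection{Notation}

The ring $\Oc$ is the ring of integers in a finite extension $E$ of the completed maximal unramified extension of $\mathbb{Q}_l$, and $\varpi$ is a uniformizer. We write $\Oc'$ for the ring of integers in a varying finite extension of $E$. Lifts are continuous, and are taken to complete noetherian local $\Oc$-algebras $A$ with residue field $\FF$. We put $G^\wedge(A) = \ker(G(A) \to G(\FF))$. Two lifts are \emph{strictly conjugate} if they are conjugate under $G^\wedge(A)$, and a \emph{deformation} is a strict conjugacy class of lifts. We write $\gf = \Lie G$ and $\bar\gf = \gf \otimes \FF$.

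By \cite[Theorem~4.1]{DHKM}, $R_{\rhobar}$ is reduced, $\Oc$-flat, and a complete intersection of dimension $d+1$. If $G$ is connected and $\rhobar$ is tame, it is the completed local ring of $\Xf^G$ at $\rhobar$.

\section{Deformations over the unramified $\ZZ_l$-extension}

\subsection{Galois groups}\label{sec:galois}

Let $\Lambda$ be the kernel of $I_F \to \ZZ_l(1)$. Its pro-order is prime to $l$, and $G_F \cong \Lambda \rtimes (\ZZ_l \rtimes \hat\ZZ)$ by \cite[Lemma~2.4.10]{CHT}. Choose generators $\sigma$ of $\ZZ_l$ and $\phi$ of $\hat\ZZ$ with $\phi\sigma\phi^{-1} = \sigma^q$. Write $\phi = \phi'\gamma$ as the product of its prime-to-$l$ and pro-$l$ parts. Write $q = \omega\kappa$ with $\omega \in \mu_{l-1}(\ZZ_l)$ and $\kappa \in 1 + l\ZZ_l$, and let $m$ be the order of $\omega$. Note that $\kappa$ has infinite order. Then
\[ \phi'\sigma\phi'^{-1} = \sigma^\omega, \quad \gamma\sigma\gamma^{-1} = \sigma^\kappa, \quad \Gamma = \Lambda\langle\sigma\rangle\langle\phi'\rangle, \quad G_F = \Gamma \rtimes \langle\gamma\rangle, \]
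where the brackets denote closed subgroups.

We use two consequences of the Schur--Zassenhaus argument. On a subgroup of pro-order prime to $l$, all lifts of $\rhobar$ are strictly conjugate and have the same kernel as $\rhobar$. Also, two lifts of $\taubar$ that are strictly conjugate on $I_F$ are strictly conjugate. Indeed, if they agree on $I_F$ then they differ by a cocycle of $\Gamma/I_F$ with values in a closed subgroup of $G^\wedge(A)$, and such a cocycle is a coboundary.

\subsection{Slices}

The Sylow $l$-subgroup of $\Gamma$ is $\ZZ_l$. So the functor $D$ of lifts of $\taubar$ is represented by a power series ring over $\Oc$. Put
\[ h = \dim H^0(\Gamma, \bar\gf), \qquad s = \dim H^1(\Gamma, \bar\gf). \]
A \emph{slice} is a closed formal subscheme $S = \Spf \Oc[[x_1, \ldots, x_s]]$ of $D$ whose tangent space maps isomorphically to $H^1(\Gamma, \bar\gf)$. Fix one, and write $\tau_x$ for the lift given by $x \in S(A)$.

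The conjugation map $G^\wedge \times S \to D$ is surjective on tangent spaces, so it is formally smooth, of relative dimension $h$. In particular every lift is strictly conjugate to some $\tau_x$. Let
\[ \Gc = \{(g, x, x') \in G^\wedge \times S \times S : g\tau_xg^{-1} = \tau_{x'}\}, \]
with projections $p_1, p_2 : \Gc \to S$. Then $p_2$ is formally smooth of relative dimension $h$, by base change, and by symmetry so is $p_1$. We use $p_1$ to write $\Oc(\Gc) = \Oc(S)[[z_1, \ldots, z_h]]$, in such a way that $z = 0$ is the section $x \mapsto (1,x,x)$. The slice represents the functor of deformations of $\taubar$ if and only if $p_1 = p_2$.

Call $f \in \Oc(S)$ \emph{invariant} if $p_1^*f = p_2^*f$.

\begin{lemma}\label{lem:algebraic}
An element of $\Oc(S)$ that is algebraic over the ring of invariants is invariant.
\end{lemma}
\begin{proof}
Let $K$ be the fraction field of $\Oc(S)$. If $f$ is such an element, then $p_2^*f \in K[[z_1, \ldots, z_h]]$ is algebraic over $K$, and hence constant. Its value at $z = 0$ is $f$.
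\end{proof}

\begin{lemma}\label{lem:fibre}
Let $A$ be $\FF$ or $\Oc'$, and let $x \in S(A)$. If the centralizer of $\tau_x$ has dimension $h$ over the fraction field of $A$, then $p_2$ is constant, equal to $x$, on $p_1^{-1}(x)$.

In particular, if $\taubar$ has smooth centralizer and $x \in S(\FF[[t]])$ is such that $\tau_x$ is strictly conjugate to $\taubar$, then $x$ is constant.
\end{lemma}
\begin{proof}
The completion of the centralizer at the identity of its special fibre has dimension at least $h + \dim A$. It is a closed formal subscheme of $p_1^{-1}(x) = \Spf A[[z_1, \ldots, z_h]]$, and so is all of it. The last statement is the case $A = \FF$.
\end{proof}

\subsection{Inertially finite representations}

For a $\gamma$-stable subspace $M \subset \bar\gf^\Gamma$, let $Z_M \subset Z^1(G_F, \bar\gf)$ be the span of the coboundaries and of the cocycles that vanish on $\Gamma$ and send $\gamma$ into $M$. The kernel of the evident surjection $\bar\gf \oplus M \to Z_M$ is isomorphic to $\{y \in \bar\gf^\Gamma : (\gamma - 1)y \in M\}$. Therefore
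\begin{equation}\label{eq:count}
\dim Z_M = d - \dim(\bar\gf^\Gamma/M)^\gamma.
\end{equation}

\begin{lemma}\label{lem:finite}
Suppose that $\rhobar$ is inertially finite. Then $\taubar$ has smooth centralizer, and:
\begin{itemize}
\item[(P1)] for every lift $\rho$ of $\rhobar$ to any $\Oc'$, the module $\gf_{\Oc'}^{\rho(\Gamma)}$ has rank $h$;
\item[(P2)] for every lift $\rho$ of $\rhobar$ to $\FF[[t]]$, $\rho|_\Gamma$ is strictly conjugate to $\taubar$.
\end{itemize}
\end{lemma}
\begin{proof}
Differentiating the universal lift with respect to the $t_i$ gives cocycles $c_1, \ldots, c_d \in Z^1(G_F, \gf \otimes R_{\rhobar})$, whose images in $Z^1(G_F, \bar\gf)$ are linearly independent. They are coboundaries on $I_F$, because $\partial/\partial t_i$ kills $B$. Specialize them to a lift $\rho$ over $\Oc'$. As $\Gamma/I_F$ has pro-order prime to $l$, each is the sum of a coboundary and a cocycle that vanishes on $\Gamma$, and the latter has values in $\gf_{\Oc'}^{\rho(\Gamma)}$. Let $M \subset \bar\gf^\Gamma$ be the reduction of this saturated submodule. We have shown that $\dim Z_M \geq d$. Since $\gamma$ acts unipotently, \eqref{eq:count} forces $M = \bar\gf^\Gamma$. This is (P1).

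A lift to some $\Oc'$ exists by flatness. By (P1) and semicontinuity, the centralizer of $\taubar$ has dimension at least $h$. This is the dimension of its Lie algebra, so it is smooth.

Finally, a local homomorphism $B \to \FF[[t]]$ factors through $\FF$. So a lift to $\FF[[t]]$ is strictly conjugate to $\rhobar$ on $I_F$, and hence on $\Gamma$.
\end{proof}

\subsection{Deformation rings}

For a lift $\tau$ of $\taubar$, put $\tau^\gamma(g) = \tau(\gamma g\gamma^{-1})$. A lift of $\rhobar$ is the same as a pair $(\tau, \Phi)$, lifting $(\taubar, \rhobar(\gamma))$, with $\Phi\tau\Phi^{-1} = \tau^\gamma$. The rule $\tau \mapsto \Phi^{-1}\tau^\gamma\Phi$, for any lift $\Phi$ of $\rhobar(\gamma)$, defines an automorphism $\theta$ of the functor of deformations of $\taubar$.

Fix a faithful representation $G \to GL_n$, and let $\ch : S \to \mathbb{A}^n$ send $x$ to the characteristic polynomial of $\tau_x(\sigma)$. Its coordinates are invariant.

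\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $\rhobar$ is generic;
\item the closed fibre of $\ch$ has dimension zero;
\item $S$ represents the functor of deformations of $\taubar$;
\item for every lift $\tau$ of $\taubar$ to any $\Oc'$, the module $\gf_{\Oc'}^{\tau(\Gamma)}$ has rank $h$;
\item $\rhobar|_{G_{F_k}}$ is inertially finite for every $k \geq 0$.
\end{enumerate}
If they hold, then the fixed-point scheme $S^\theta = \Spf B$ is a reduced, finite flat complete intersection over $\Oc$, and restriction to $\Gamma$ is a formally smooth morphism $\Spf R_{\rhobar} \to S^\theta$ of relative dimension $d$.
\end{theorem}

\begin{proof}
$(1) \Rightarrow (2)$. Otherwise the closed fibre contains a nonconstant $x \in S(\FF[[t]])$. Then $\tau_x(\sigma)$ is unipotent, so it has finite order. The images of $\Lambda$ and $\langle\phi'\rangle$ are finite too, so $\tau_x$ factors through a finite quotient $\Gamma'$. As the orbit of $\taubar$ is open in $\Hom(\Gamma', G_\FF)$ and $\FF[[t]]$ is reduced, $\tau_x$ is an $\FF[[t]]$-point of this orbit. The orbit map is smooth, so $\tau_x$ is strictly conjugate to $\taubar$. This contradicts Lemma~\ref{lem:fibre}.

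$(2) \Rightarrow (3)$. The ring $\Oc(S)$ is finite over the closed subalgebra generated by the coordinates of $\ch$. By Lemma~\ref{lem:algebraic}, $p_1 = p_2$.

$(3) \Leftrightarrow (4)$. If $p_1 = p_2$, then $\Gc$ is the formal centralizer of the family $\tau_x$. It is formally smooth of relative dimension $h$, and taking its Lie algebra gives (4). Conversely, (4) and Lemma~\ref{lem:fibre} show that $p_1 = p_2$ on $p_1^{-1}(x)$ for all $x \in S(\Oc')$. These points are Zariski dense, so $p_1 = p_2$.

We now assume (3) and prove the last statement. Restriction to $\Gamma$ clearly lands in $S^\theta$. Let $A' \to A$ be a surjection of artinian rings, let $x' \in S^\theta(A')$, and let $(\tau, \Phi)$ be a lift of $\rhobar$ to $A$ lying over the image of $x'$. Since $G$ is smooth, $\tau$ has a lift $\tau'$ in the class $x'$. Since $x'$ is fixed by $\theta$, there is a lift $(\tau', \Phi')$ of $\rhobar$. Over $A$ we have $\Phi = \Phi'z$, where $z \in G^\wedge(A)$ centralizes $\tau$. As $\Gc \to S$ is formally smooth, $z$ lifts to an element $z'$ centralizing $\tau'$. Then $(\tau', \Phi'z')$ lifts $(\tau, \Phi)$ and lies over $x'$. So the morphism is formally smooth.

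Its relative tangent space is $Z_M$ for $M = \bar\gf^\Gamma$, which has dimension $d$ by \eqref{eq:count}. Thus $R_{\rhobar} = B[[t_1, \ldots, t_d]]$. It follows that $B$ is reduced and flat of dimension one, hence finite over $\Oc$. It is a complete intersection because it is cut out by $s$ equations in $S$.

$(3) \Rightarrow (5)$. On $\Gamma$, the universal lift is strictly conjugate to $\tau_x$ for the tautological point $x \in S(B)$. So $\rhobar$ is inertially finite. The same applies over each $F_k$, because $\Gamma$ and $\taubar$ are unchanged.

$(5) \Rightarrow (1)$. The centralizer is smooth by Lemma~\ref{lem:finite}. If the orbit were not open in $\Hom(\Gamma', G_\FF)$, there would be a lift $\tau : \Gamma' \to G(\FF[[t]])$ of $\taubar$ whose generic point lies outside it. Choose an open normal subgroup $U \subset \ker\rhobar$ of $G_F$ with $U \cap \Gamma \subset \ker\tau$. Then $\Gamma U = G_{F_k}$ for some $k$, and $\tau$ extends, trivially on $U$, to a lift of $\rhobar|_{G_{F_k}}$. This contradicts (P2) over $F_k$.
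\end{proof}

\begin{remark}\label{rem:old}
Suppose that $\rhobar$ is tame and takes a generator of tame inertia to a regular element of $G^\circ$ with smooth centralizer. Then $\bar\gf^{I_F}$ has the least possible dimension, so for any lift of $\taubar$ it is the reduction of $\gf_{\Oc'}^{I_F}$. Taking invariants under $\Gamma/I_F$ gives (4), so $\rhobar$ is generic.

Suppose next that $\rhobar$ is generic as a homomorphism to a Levi subgroup $M$. After a general unramified central twist, $H^1(\Gamma, \bar\gf/\bar{\mathfrak{m}}) = 0$. A slice for $M$ is then a slice for $G$, so the twist is generic for $G$ by (2). Thus Theorem~\ref{thm:main} covers the components treated in \cite{Sho22, Sho24}.
\end{remark}

\section{General linear groups}

\subsection{Reduction to the unipotent case}

Let $G = GL_n$ and let $V$ be the space of $\rhobar$. For an irreducible representation $\xi$ of $\Lambda$ over $\FF$, let $G_\xi \subset G_F$ be its stabilizer. This is the Galois group of a finite extension of $F$, with residue field of order $q_\xi$, say. The lift of $\xi$ to $\Oc$ extends to a representation $\tilde\xi$ of $G_\xi$. For every $A$, the functor
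\begin{equation}\label{eq:clifford}
(M_\xi)_\xi \mapsto \bigoplus_\xi \Ind_{G_\xi}^{G_F}(\tilde\xi \otimes M_\xi)
\end{equation}
is an equivalence from families of $A$-representations of the groups $G_\xi/\Lambda$, almost all zero, to $A$-representations of $G_F$. Here $\xi$ runs over representatives of the $G_F$-orbits. This is Clifford theory; see \cite[Lemmas~2.4.11 and~2.4.12]{CHT}, whose proofs apply for every $l$. Let $(V_\xi)$ correspond to $V$, and let $k_{\xi,1}, k_{\xi,2}, \ldots$ be the sizes of the Jordan blocks of a generator of inertia on $V_\xi$.

\begin{theorem}\label{thm:gln}
Conditions (1)--(5) of Theorem~B are equivalent. When they hold,
\[ R_{\rhobar} \cong \Big(\bigotimes_{\xi, i} B_{q_\xi, k_{\xi,i}}\Big)[[t_1, \ldots, t_{n^2}]]. \]
\end{theorem}

Theorem~\ref{thm:main} gives $(1) \Rightarrow (2)$. Condition (2) implies (3) and, as $R_{\rhobar}$ is reduced, also (4). It remains to show that (5) implies (1) and the formula, and that if (5) fails then so do (3) and (4).

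It suffices to prove these assertions for each $V_\xi$. Indeed, there is an equivalence like \eqref{eq:clifford} for $\Gamma$, in which each $G_F$-orbit breaks up into $\Gamma$-orbits permuted transitively by $\gamma$. So (5) holds for $V$ if and only if it holds for every $V_\xi$. The same is true of genericity, by Theorem~\ref{thm:main}(4). In the generic case, $B$ represents the functor of those deformations of $\taubar$ that extend to $G_F$, and this functor is a product over $\xi$. Finally, \eqref{eq:clifford} identifies the hulls of the deformation functors of $V$ and of the family $(V_\xi)$. So $R_{\rhobar}$ is a power series ring over $\widehat\bigotimes_\xi R_{V_\xi}$. It is therefore faithfully flat over each $R_{V_\xi}$, and (3) and (4) descend.

\subsection{Unlinked representations}

We now assume that $\Lambda$ acts trivially on $V$. The element
\[ T = \frac{1}{m}\sum_{i=0}^{m-1} \omega^{-i}(\sigma^{\omega^i} - 1) \]
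is a coordinate on $\Oc[[\sigma - 1]]$, and $\phi'T\phi'^{-1} = \omega T$. By the graded Jordan normal form, $V_i \cong \FF[T]/T^{k_i}$, with $\phi'$ acting on the generator by some $\alpha_i \in \FF^\times$. We also write $\alpha_i$ for its Teichm\"uller lift. Resolving $V_i$ by two copies of $\FF[[T]]$ identifies $\Ext^1_\Gamma(V_i, V_j)$ with the $\alpha_iq^{k_i}$-eigenspace of $\phi'$ on $V_j/T^{k_i}V_j$. This is nonzero if and only if
\begin{equation}\label{eq:linked}
\alpha_iq^{k_i} = \alpha_jq^a \ \text{ in $\FF$, for some } 0 \leq a < \min(k_i, k_j).
\end{equation}

A deformation of $V_i$ to $A$ is generated by a $\phi'$-eigenvector. So it has the form $A[\sigma]/P_i(\sigma)$, where $P_i$ is a monic lift of $(X-1)^{k_i}$ and the ideal $(P_i(\sigma)) \subset A[[\sigma-1]]$ is stable under $\sigma \mapsto \sigma^\omega$. The endomorphisms of $V_i$ are the polynomials in $T^m$, and they lift to every deformation. Hence the deformations correspond bijectively to these polynomials $P_i$, and any slice $S_i$ for $V_i$ classifies them.

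Suppose that (5) holds. Then $S = \prod S_i$ is a slice for $V$. If $\prod P_i = (X-1)^n$ over a domain, then $P_i = (X-1)^{k_i}$ for each $i$. So $\rhobar$ is generic, by Theorem~\ref{thm:main}(2). We also see the following.
\begin{itemize}
\item[$(*)$] If $\rho$ is a lift of $\rhobar$ to a domain and $\rho(\sigma)$ is unipotent, then $\rho(\sigma)$ has the same Jordan type as $\rhobar(\sigma)$.
\end{itemize}

By (5), homomorphisms $V_i \to V_j$ with $i \neq j$ lift to any deformations of $V_i$ and $V_j$. So all automorphisms of $\taubar$ lift, and isomorphic lifts of $\taubar$ are strictly conjugate. It follows that $\theta$ acts on $\prod S_i$ factor by factor, through $\sigma \mapsto \sigma^\kappa$. Thus $S_i^\theta$ classifies the $P_i$ whose ideal is stable under both $\sigma \mapsto \sigma^\omega$ and $\sigma \mapsto \sigma^\kappa$, or equivalently under $\sigma \mapsto \sigma^q$. Since $\sigma^q$ generates the algebra $A[\sigma]/P_i(\sigma)$, this says that the characteristic polynomial of $\sigma^q$ is $P_i$. That is the functor represented by $B_{q,k_i}$, which proves the formula.

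\begin{remark}
The $f$-distinguished points of \cite{Sho22} with unipotent inertia have $\alpha_i/\alpha_j \notin q^\ZZ$ for all $i \neq j$. This is stronger than (5). For instance, if $m \geq 3$, then $(\alpha_1, k_1) = (1, m)$ and $(\alpha_2, k_2) = (q, 1)$ satisfy (5).
\end{remark}

\subsection{Linked representations}

Suppose now that \eqref{eq:linked} holds for some $i \neq j$. Write $\Xf = \Xf^{GL_n}$. We first construct a lift that is a singular point of $\Xf_E$.

Consider the lift $M = \bigoplus_c \Oc[T]/T^{k_c}$ of $\taubar$. The map $\End_\Gamma(M) \to \End_\Gamma(V)$ is surjective. Let $\Phi_0$ act on each summand by the ring automorphism $\sigma \mapsto \sigma^\kappa$. Then $\rhobar(\gamma) = \bar z\bar\Phi_0$ for some $\bar z \in \Aut_\Gamma(V)$, and any lift $z \in \Aut_\Gamma(M)$ defines a lift $\rho$ of $\rhobar$ with $\rho(\gamma) = z\Phi_0$.

The subquotient $U_k = \ker T^k/(\ker T^{k-1} + T\ker T^{k+1})$ of $M$ is free on the generators of the summands of length $k$, and $\Phi_0$ acts trivially on it. Every endomorphism of $U_k$ commuting with $\phi'$ comes from $\End_\Gamma(M)$. We may choose the decomposition of $V$ so that the unipotent element $\rhobar(\gamma)$ is triangular on each $U_k \otimes \FF$. We can then choose $z$ so that the eigenvalues of $\rho(\phi)$ on the $U_k$ are any prescribed lifts $\beta_c$ of the $\alpha_c$. Choose them with $\beta_iq^{k_i} = \beta_jq^a$.

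Let $N = \log\rho(\sigma)$ and $\Phi = \rho(\phi)$. By local duality, the tangent space of $\Xf_E$ at $\rho$ has dimension
\[ n^2 + \dim\{Y \in M_n(E) : [N, Y] = 0,\ \Phi Y\Phi^{-1} = q^{-1}Y\}. \]
Let $\Phi = \Phi_s\Phi_u$ be the Jordan decomposition, so that $\Phi_u$ commutes with $N$. There is a Jordan basis $(N^bv_c)$ with $\Phi_sv_c = \beta_cv_c$. Since $a < k_j$, there is an endomorphism $Y$ commuting with $N$ that sends $v_j$ to $N^{k_i-a-1}v_i$ and kills the other $v_c$. It satisfies $\Phi_sY\Phi_s^{-1} = q^{-1}Y$. The space of $Y$ with these two properties is thus nonzero, and $\Phi_u$ has a nonzero fixed vector in it. So $\rho$ is a singular point, and (4) fails.

For a partition $\mu$ of $n$ and $K \in \{E, \FF\}$, let $\Xf_{\mu,K} \subset \Xf_K$ be the locus where $\Sigma$ is unipotent of type $\mu$. It is fibred over a conjugacy class, with fibres torsors under the centralizer. So it is locally closed, smooth and irreducible of dimension $n^2$.

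Let $\mu$ be the type of $\rhobar(\sigma)$, which is also that of $\rho(\sigma)$. As $\Xf_E$ is reduced, the singular point $\rho$ lies on an irreducible component other than the closure of $\Xf_{\mu,E}$. The characteristic polynomial of $\Sigma$ takes finitely many values, so it is constant on this component, which is therefore the closure of $\Xf_{\nu,E}$ for some $\nu \neq \mu$. Let $\mathcal{C}$ be its closure in $\Xf$. Then $\mathcal{C}_\FF$ contains $\rhobar$ and has pure dimension $n^2$.

If (3) held, $\rhobar$ would lie on only one component of $\Xf_\FF$, and so $\mathcal{C}$ would contain $\Xf_{\mu,\FF}$. By \eqref{eq:linked}, $\Xf_{\mu,\FF}$ contains a point $\rhobar'$ satisfying (5). The completed local ring of $\mathcal{C}$ at $\rhobar'$, modulo a minimal prime, would then carry a lift of $\rhobar'$ with $\Sigma$ unipotent of type $\nu$. This contradicts $(*)$. So (3) fails, and Theorem~\ref{thm:gln} is proved. \qed

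\section{The converse for reductive groups}

The purpose of this section is to prove the following theorem. With Lemma~\ref{lem:finite} and Theorem~\ref{thm:main}, it implies Theorem~C.

\begin{theorem}\label{thm:converse}
Suppose that $l \nmid |W||Q|$. If $\rhobar$ satisfies (P1) and (P2), then it is generic.
\end{theorem}

\subsection{A congruence lemma}

\begin{lemma}\label{lem:trace}
Let $A = \Oc[[x_1, \ldots, x_s]]$ and $\pfr = (x_1, \ldots, x_s)$. Let $\theta$ be an $\Oc$-algebra endomorphism of $A$ that preserves $\pfr$ and an ideal $\nf \subset \pfr$. Put $B = A/(\theta x_i - x_i)_i$. Suppose that:
\begin{enumerate}
\item $B$ is finite over $\Oc$, and $\delta = \det(1 - \theta \mid \pfr/\pfr^2)$ is nonzero;
\item $\nf A_\pfr$ is generated by a regular sequence;
\item $\pfr$ is the only prime of $B[1/l]$ containing $\nf$.
\end{enumerate}
Then $\det(1 - \theta \mid (\nf/\pfr\nf) \otimes E) \in \delta\Oc$.
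\end{lemma}
\begin{proof}
Let $C_\bullet$ be a finite free resolution of $A/\nf$, and lift $\theta$ to a $\theta$-semilinear endomorphism $\Theta$ of $C_\bullet$. On $C_\bullet \otimes_A B$ it becomes linear. Let $b \in B$ be its alternating trace. Multiplication by $f \in \nf$ is null-homotopic on $C_\bullet$, so $f\Theta$ has alternating trace zero. Thus $\nf b = 0$.

The image $b_0$ of $b$ in $A/\pfr = \Oc$ is the alternating trace of $\theta$ on $\mathrm{Tor}^A_*(A/\nf, E)$. By (2), this is the exterior algebra on $(\nf/\pfr\nf) \otimes E$. So $b_0$ is the determinant in the conclusion.

By (1), $B$ is a finite flat complete intersection and $B_\pfr = E$. By (3), $\nf$ and $\pfr$ then generate the same ideal of $B[1/l]$, so $\pfr b = 0$. Write $\theta x_i - x_i = \sum_j g_{ij}x_j$. By Tate's theorem \cite[Proposition~2.1]{dSRS}, the annihilator of $\pfr$ in $B$ is generated by $\det(g_{ij})$. The image of this element in $\Oc$ is $\pm\delta$, so $b_0 \in \delta\Oc$.
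\end{proof}

\subsection{Reduction to adjoint groups}

Recall that the fixed points of a finite group of order prime to $l$, acting on a reductive group over $\Oc$ or $\FF$, form a smooth group with reductive identity component \cite[Propositions~A.8.10 and~A.8.12]{CGP}.

\begin{lemma}\label{lem:adjoint}
It suffices to prove that (P1) and (P2) imply genericity in the following situation: $G = \Aut(H)$ for a split adjoint group $H$ whose Weyl group $W_H$ has order prime to $l$, $\rhobar$ is trivial on $\Lambda$, and $\rhobar(\sigma), \rhobar(\gamma) \in H(\FF)$.
\end{lemma}
\begin{proof}
Enlarging $\Oc$, fix a lift $\rho_1$ of $\rhobar$ to $\Oc$. Let $C$ be the identity component of the centralizer of $\rho_1(\Lambda)$. It is reductive, and $G_F/\Lambda$ acts on it through $\rho_1$. Let $H$ be its adjoint group, $C_{\mathrm{ab}}$ its maximal torus quotient, and $\rhobar_H : G_F/\Lambda \to \Aut(H)(\FF)$ the reduction of the action.

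Let $T_C$ be a maximal torus of $C_\FF$. An element of $G(\FF)$ that normalizes $T_C$ can be multiplied by an element centralizing $T_C$ so that it normalizes a given maximal torus of $G^\circ_\FF$ containing $T_C$. Hence $W_H$, and the image of $G_F$ in the automorphism group of the based root datum of $C$, are subquotients of $W \rtimes Q$. So $l \nmid |W_H|$, and $\sigma$ and $\gamma$ act on $H$ by inner automorphisms and on $C_{\mathrm{ab}}$ trivially. The isogeny $C \to H \times C_{\mathrm{ab}}$ has degree dividing $|W_H|$, so $C^\wedge = H^\wedge \times C_{\mathrm{ab}}^\wedge$.

Every lift of $\rhobar$ is strictly conjugate to one that agrees with $\rho_1$ on $\Lambda$. These are the products $c\rho_1$, for $c$ a cocycle of $G_F/\Lambda$ in $C^\wedge(A)$, and two of them are strictly conjugate exactly when the cocycles are cohomologous. The $H^\wedge$-component of $c$ is the same thing as a lift of $\rhobar_H$. All of this holds for $\Gamma$ as well. Moreover
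\[ \gf^\Gamma = (\Lie H)^\Gamma \oplus (\Lie C_{\mathrm{ab}})^\Gamma, \]
and $\Gamma$ acts on $\Lie C_{\mathrm{ab}}$ through a group of order prime to $l$, independently of the lift. So (P1) and (P2) pass from $\rhobar$ to $\rhobar_H$, and condition (4) of Theorem~\ref{thm:main} passes from $\rhobar_H$ to $\rhobar$.
\end{proof}

From now on we are in the situation of Lemma~\ref{lem:adjoint}. We may assume that $H \neq 1$, so that $l$ is odd and very good for $H$. Let $\vartheta \in \Aut(H)(\Oc)$ be a lift of $\rhobar(\phi')$ of finite order prime to $l$. Let $H_0$ be the identity component of $H^\vartheta$, with Lie algebra $\hf_0$, and let $\hf_1$ be the $\omega$-eigenspace of $\vartheta$ on $\hf = \Lie H$.

\subsection{Logarithms}

Let $\mathcal{U}$ and $\mathcal{N}$ be the formal completions of $H$ and $\hf$ along the unipotent and nilpotent varieties of their special fibres. The power maps $u \mapsto u^a$ are defined on $\mathcal{U}$ for all $a \in \ZZ_l$.

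\begin{lemma}\label{lem:log}
There is an isomorphism $L : \mathcal{U} \to \mathcal{N}$, equivariant for $H$ and $\vartheta$, with $L(u^\omega) = \omega L(u)$. It carries $u \mapsto u^\kappa$ to a map of the form
\[ [\kappa](X) = \kappa X + \sum_{j \geq 2}\pi_j(X), \]
where $\pi_j : \hf \to \hf$ is an $H$-equivariant polynomial map, homogeneous of degree $j$, and the sum converges on $\mathcal{N}$.
\end{lemma}
\begin{proof}
We start from the construction of \cite[\S9.3]{BR}. A \emph{quasi-logarithm} is an $H$-equivariant morphism $L_0 : H \to \hf$ that sends $1$ to $0$ and has the identity as its derivative there. Each simple factor of $H$ has a representation $r$ whose trace form is perfect over $\Oc$. One takes the adjoint representation in the exceptional types, the standard representation $V$ in type $B$, and $V \otimes V^*$ in types $A$, $C$ and $D$. Projecting $r(g) - 1$ orthogonally to the Lie algebra gives a quasi-logarithm. By averaging, we may make it commute with $\vartheta$.

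Any quasi-logarithm induces an isomorphism $\mathcal{U} \to \mathcal{N}$. Indeed, its \'etale locus is open, is stable under conjugation and contains $1$, so it contains the unipotent variety. On the unipotent radical $U$ of a Borel subgroup it is an isomorphism onto $\Lie U$, being equivariant for a contracting cocharacter. So it identifies the Springer resolutions of the unipotent and nilpotent varieties, and hence these normal varieties themselves.

Now put $L(u) = \frac{1}{m}\sum_{i=0}^{m-1}\omega^{-i}L_0(u^{\omega^i})$. On any given infinitesimal neighbourhood of the unipotent variety, $L$ agrees with the quasi-logarithm obtained by replacing each $\omega^i$ by a nearby integer. So $L$ is an isomorphism, and it has the stated equivariance.

The ideal defining $\mathcal{N}$ is homogeneous, so a function on $\mathcal{N}$ is the convergent sum of its homogeneous components. The components of $[\kappa]$ are equivariant, and its derivative at $0$ is $\kappa$.
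\end{proof}

If $v \in H(\FF)$ is unipotent, then the curve $t \mapsto L^{-1}(tL(v))$ joins $1$ to $v$. It is centralized by every element of $H(\FF)\langle\vartheta\rangle$ that centralizes $v$. In particular, $\rhobar(\gamma) \in H_0(\FF)$.

Put $e = L(\rhobar(\sigma))$. Every lift of $\taubar$ is strictly conjugate to one that sends $\phi'$ to $\vartheta$. By Lemma~\ref{lem:log}, these correspond to the lifts $X \in \hf_1(A)$ of $e$. Strict conjugacy becomes conjugacy under $H_0^\wedge(A)$, and $H^0(\Gamma, \hf_A)$ becomes the centralizer of $X$ in $\hf_{0,A}$. An extension to a lift of $\rhobar$ is given by a lift $\Phi \in H_0(A)$ of $\rhobar(\gamma)$ such that
\begin{equation}\label{eq:model}
\Phi \cdot X = [\kappa](X).
\end{equation}

\subsection{A minimal lift}

For a cocharacter $\lambda$ of $H_0$, write $\hf(i)$ for the weight spaces. Let $P \subset H_0$ be the parabolic subgroup with Lie algebra $\hf_0(\geq 0)$, and let $U$ be its unipotent radical.

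\begin{lemma}\label{lem:minimal}
There are a cocharacter $\lambda$ of $H_0$ and a solution $(\tilde e, \Phi_0)$ of \eqref{eq:model} over $\Oc$, lifting $(e, \rhobar(\gamma))$, such that:
\begin{enumerate}
\item $\tilde e \in \hf_1(2)$, and $\hf_1 = [\hf_0, \tilde e] \oplus \sfr$ for a graded submodule $\sfr \subset \hf_1(\leq 0)$;
\item $\Phi_0 \in P(\Oc)$ has Levi component $\lambda(\kappa^{1/2})c$, where $c$ is unipotent and fixes $\tilde e$, and $\kappa^{1/2} \equiv 1 \bmod l$.
\end{enumerate}
\end{lemma}
\begin{proof}
We recall some facts valid in very good characteristic \cite[\S\S2 and~5]{Jan}. The centralizer $Z_H(e)$ is smooth, and the cocharacters of $H_\FF$ associated with $e$ form a torsor under its unipotent radical. For such a cocharacter $\lambda$, the element $e$ has weight $2$, the group $Z_H(e)$ lies in the parabolic subgroup of $\lambda$, and the centralizer of $\lambda$ in $Z_H(e)$ is reductive. Using an invariant form, it follows that $[e, \bar\hf(i)] = \bar\hf(i+2)$ for $i \geq -1$.

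Since $\vartheta e = \omega e$, the automorphism $\vartheta$ acts on the torsor. Its order is prime to $l$, so it fixes some $\lambda$. Lift $\lambda$ to a cocharacter of $H_0$ over $\Oc$, and lift $e$ to $\tilde e \in \hf_1(2)$. Then $\mathrm{ad}\,\tilde e : \hf_0(i) \to \hf_1(i+2)$ is surjective for $i \geq -1$ and split injective for $i \leq -1$, because this holds over $\FF$. This gives (1).

As $\pi_j(\tilde e)$ has weight $2j$, we have $[\kappa](\tilde e) \in \kappa\tilde e + \hf_1(\geq 3)$. By the surjectivity above and induction on the weight, this coset is a single $U(\Oc)$-orbit. So there is $\Phi_1 \in U(\Oc)\lambda(\kappa^{1/2})$ with $\Phi_1\tilde e = [\kappa](\tilde e)$.

The same surjectivity shows that the stabilizer $Z$ of $\tilde e$ in $P$ is smooth. It is the semidirect product of the smooth groups $C = Z_Z(\lambda)$ and $Z \cap U$. The element $\bar\Phi_1^{-1}\rhobar(\gamma)$ fixes $e$, so it lies in $Z(\FF)$. Its component $\bar c \in C(\FF)$ is the Levi component of $\rhobar(\gamma)$, and is therefore unipotent. The curve $L^{-1}(tL(\bar c))$ commutes with $\vartheta$, $\lambda$ and $\rhobar(\sigma)$, so $\bar c$ lies in the identity component of $C_\FF$.

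This identity component is reductive, being that of the $\vartheta$-fixed points of a reductive group. So some cocharacter $\mu$ of $C_\FF$ contracts $\bar c$ to $1$. Lift $\mu$ to $C$. The subgroup of $C$ contracted by $\mu$ is smooth with unipotent fibres \cite[Proposition~2.1.8]{CGP}, so $\bar c$ has a unipotent lift $c \in C(\Oc)$. Let $z \in Z(\Oc)$ be a lift of $\bar\Phi_1^{-1}\rhobar(\gamma)$ with component $c$, and take $\Phi_0 = \Phi_1z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}

We need the following results of Vinberg \cite{Vin}, in characteristic zero only; they are applied to the $\ZZ/m$-grading of $\hf^{\vartheta^m}$ defined by $\vartheta$. The ring $E[\hf_1]^{H_0}$ is a polynomial ring on homogeneous generators $f_1, \ldots, f_r$. Their common zero locus has codimension $r$, and is a finite union of $H_0$-orbits, each stable under scaling. The product of their degrees $D_1, \ldots, D_r$ is the order of the little Weyl group, which is a subquotient of $W_H$. In particular $l \nmid D_j$. We scale the $f_j$ to have coefficients in $\Oc$.

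Take the slice $S = \Spf A$ to be the completion of $\tilde e + \sfr$ at $e$, with linear coordinates $x_1, \ldots, x_s$ on $\sfr$. By formal smoothness we can write
\[ \Phi_0^{-1}[\kappa](X) = k(X) \cdot \theta(X) \qquad (X \in S) \]
for morphisms $k : S \to H_0^\wedge$ and $\theta : S \to S$ with $k(\tilde e) = 1$ and $\theta(\tilde e) = \tilde e$. Each fixed point $X$ of $\theta$ gives a lift $(X, \Phi_0k(X))$ of $\rhobar$. Let $\nf \subset A$ be the ideal generated by the homogeneous elements of $\Oc[\hf_1]^{H_0}$ of positive degree. If $f$ is one of these, of degree $D$, then
\begin{equation}\label{eq:invariants}
f \circ \theta = f \circ [\kappa] = \kappa^Df + (\text{homogeneous invariants of degree} > D).
\end{equation}
So $\theta$ preserves $\nf$. We check the hypotheses of Lemma~\ref{lem:trace}.

(1) By (P2) and Lemma~\ref{lem:fibre}, every $\FF[[t]]$-point of $S^\theta$ is constant. So $B$ is finite over $\Oc$. The derivative of $\theta$ at $\tilde e$ is the endomorphism of $\hf_1/[\hf_0, \tilde e] \cong \sfr$ induced by $\Phi_0^{-1} \circ d[\kappa]_{\tilde e}$. The derivative of $\pi_j$ at $\tilde e$ raises weights by $2j - 2$. So this endomorphism preserves the filtration by weights, and acts as $\kappa^{1-i/2}c^{-1}$ on the graded piece of weight $i \leq 0$. Hence
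\begin{equation}\label{eq:delta}
0 \neq \delta \in (\kappa - 1)^s\Oc.
\end{equation}

(2) The map $H_0 \times (\tilde e + \sfr) \to \hf_1$ is smooth at $(1, \tilde e)$. So the $f_j$, which generate $\nf A_\pfr$, form a regular sequence in $A_\pfr$. In particular $r \leq s$.

(3) Suppose that $X = \tilde e + x \in S^\theta(\Oc')$ is a zero of $\nf$ with $x \neq 0$. We work over $\overline{E}$. The curve $t \mapsto t^2\lambda(t)^{-1}X$ lies both in $\tilde e + \sfr$ and in the orbit of $X$. Its tangent vector at $t = 1$ is nonzero, as $\sfr$ has weights $\leq 0$. So $[\hf_0, X] \cap \sfr \neq 0$. On the other hand $[\hf_0, X] + \sfr = \hf_1$, by Nakayama's lemma. The centralizer of $X$ in $\hf_0$ therefore has dimension less than $\dim\hf_0 - \dim\hf_1 + s = h$. This contradicts (P1).

Lemma~\ref{lem:trace} and \eqref{eq:invariants} now give $\prod_{j=1}^r(1 - \kappa^{D_j}) \in \delta\Oc$. Since $l \nmid D_j$, this product is a unit multiple of $(\kappa - 1)^r$. By \eqref{eq:delta} we get $r \geq s$, and so $r = s$.

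The $f_j$ are then a system of parameters of $A_\pfr$, so they restrict to algebraically independent polynomials on the $s$-dimensional space $\tilde e + \sfr$. Hence each $x_i$ is algebraic over $\Oc[f_1, \ldots, f_r]$. The $f_j$ are invariant in the sense of Lemma~\ref{lem:algebraic}, so the $x_i$ are too. Thus $p_1 = p_2$, and $\rhobar$ is generic by Theorem~\ref{thm:main}. \qed

\section{Components of the special fibre}

In this section $G$ is connected and all representations are tame.

\subsection{Some new generic deformation rings}\label{sec:coxeter}

Let $G = H$ be simple and adjoint, and suppose that $m$ is its Coxeter number. Then $l > m$, so $l \nmid |W|$ and nontrivial unipotent elements have order $l$. Let $\alpha_1, \ldots, \alpha_n$ be the simple roots and $\alpha_0$ the lowest root, with $\sum a_j\alpha_j = 0$ and $a_0 = 1$. Let $\vartheta$ be the element of the maximal torus on which every simple root takes the value $\omega$. Then $H_0$ is the maximal torus, $\hf_1$ has a basis of root vectors $X_0, \ldots, X_n$, and its invariants are generated by $f = \prod x_j^{a_j}$. Write $f \circ [\kappa] = f\,g(f)$, with $g$ a power series.

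Define $\rhobar_i$ by $\sigma \mapsto L^{-1}(\sum_{j \neq i}X_j)$, $\phi' \mapsto \vartheta$ and $\gamma \mapsto 1$. A slice is $\sum_{j \neq i}X_j + xX_i$, and on it $f = x^{a_i}$. So $\rhobar_i$ is generic, by Lemma~\ref{lem:algebraic}. As $\gamma$ acts unipotently on the tangent space, $\theta(x) = x\,g(x^{a_i})^{1/a_i}$, where the root is congruent to $1$. Therefore
\[ R_{\rhobar_i} \cong \frac{\Oc[[x]]}{\big(x(g(x^{a_i}) - 1)\big)}[[t_1, \ldots, t_d]]. \]
The centralizer of $\rhobar_i$ is finite, so its orbit is dense in a component of $\Xf^G_\FF$ and it factors through no proper Levi subgroup. If $a_i > 1$, then $\rhobar_i(\sigma)$ commutes with a nontrivial semisimple element and is not regular. These components are not covered by \cite{Sho24}.

\subsection{Density of generic points}

\begin{proposition}\label{prop:density}
Suppose that $l \nmid |W|$. If all simple factors of $G$ have type $A$, then the generic points are dense in $\Xf^G_\FF$. If not, and $l \mid q+1$, then some nonempty open subset of $\Xf^G_\FF$ contains no generic point, and hence no inertially finite point.
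\end{proposition}
\begin{proof}
We have $G^\wedge = G_{\mathrm{ad}}^\wedge \times G_{\mathrm{ab}}^\wedge$. So $\Xf^G_\FF \to \Xf^{G_{\mathrm{ad}}}_\FF$ is flat, hence open. By Theorem~\ref{thm:main}(4), a point is generic if and only if its image is. The first statement thus reduces to $PGL_n$. It then follows from Theorem~\ref{thm:gln}, because rescaling $\Sigma$ shows that $\Xf^{GL_n}_\FF \to \Xf^{PGL_n}_\FF$ is surjective.

In the second case, $G$ has a Levi subgroup $M$ whose adjoint group $H$ has type $B_2$, $G_2$ or $D_4$. We have $\omega = -1$. Let $u \in H(\FF)$ be subregular unipotent. In the standard representation it has Jordan type $(3,1,1)$, $(3,3,1)$ or $(5,3)$ respectively, so $u^l = 1$ and $u^q = u^{-1}$. Let $e = L(u)$, with $L$ as in Lemma~\ref{lem:log}, and let $\lambda$ be associated with $e$. The weights of $\lambda$ on $\bar\hf^e$ are
\[ (0,2,2,2), \qquad (2,2,2,4), \qquad (2,2,2,4,6,6) \]
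respectively. In type $B_2$ the centralizer of $e$ and $\lambda$ is $O_2$, and we take $c$ in its non-identity component. Any such $c$ acts by $-1$ in weight $0$, and with eigenvalues $1, 1, -1$ in weight $2$. In the other two types $Z_H(e)^\circ$ is unipotent, and we take $c = 1$.

Every $\Phi \in \lambda(\sqrt{-1})\,c\,Z_H(e)^\circ$ inverts $u$, and so defines a point $(\Phi, u)$ of $\Xf^H_\FF$. At this point $s$ is the multiplicity of $q$ as an eigenvalue of $\Phi$ on $\bar\hf/(u-1)\bar\hf$. By duality, this is the multiplicity of $-1$ on $\bar\hf^e$, which is $3$, $3$ or $5$ respectively. In each case $s$ exceeds the rank of $H$. Since $\ch$ factors through the adjoint quotient of $H$, condition (2) of Theorem~\ref{thm:main} fails.

Lift $u$ to a unipotent element of $M$, and the above coset to a coset of $Z_M(u)^\circ$. The $M$-conjugates of the resulting points form a constructible set of dimension $\dim M_\FF$. So they contain a nonempty open subset of $\Xf^M_\FF$, and none of them is generic for $M$. None is generic for $G$ either, by Theorem~\ref{thm:main}(4): $\Lie M$ is a direct summand of $\gf$ as an $M$-module, and the rank of the invariants of each summand can only drop on lifting. Finally, it is shown in \cite[\S4]{Sho24} that the conjugation map $G \times \Xf^M \to \Xf^G$ is smooth on $G \times \mathcal{V}$, for some fibrewise dense open $\mathcal{V} \subset \Xf^M$. So the $G$-conjugates of our points contain a nonempty open subset of $\Xf^G_\FF$.
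\end{proof}

\subsection{The group $Sp_4$}

\begin{proposition}\label{prop:sp4}
Let $G = Sp_4$, and let $l$ be an odd prime dividing $q+1$. There is a nonempty open subset of $\Xf^G_\FF$ on which $R_{\rhobar}$ is not formally smooth over any finite $\Oc$-algebra.
\end{proposition}
\begin{proof}
We may enlarge $\Oc$ to contain a primitive $l$th root of unity $\zeta$. In place of $L$ we use the Cayley transform $(u-1)(u+1)^{-1}$. Then $[\kappa](X) = Xg(X^2)$ for a power series $g(T) = \kappa + g_1T + \cdots$ over $\ZZ_l$.

Let $\vartheta = \sqrt{-1}\,\diag(1,1,-1,-1)$. Its centralizer is $GL_2$, and $\hf_1$ consists of the matrices $\left(\begin{smallmatrix} 0 & P \\ P' & 0\end{smallmatrix}\right)$ with $P$ and $P'$ symmetric. Equation~\eqref{eq:model} becomes
\begin{equation}\label{eq:sp4}
\Phi P\Phi^{\mathsf T} = g(PP')P, \qquad \Phi^{\mathsf T}P'g(PP')\Phi = P'.
\end{equation}
Let $\taubar$ be given by $P = \diag(1,0)$ and $P' = \diag(0,1)$. Its centralizer consists of the matrices $\left(\begin{smallmatrix} \pm1 & * \\ 0 & \pm1\end{smallmatrix}\right)$, and $h = 1$. A slice is
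\[ P = \begin{pmatrix} 1 & 0 \\ 0 & y\end{pmatrix}, \qquad P' = \begin{pmatrix} x & c \\ c & 1\end{pmatrix}. \]
For $\bar t \in \FF^\times$, extend $\taubar$ by $\rhobar(\gamma) = \left(\begin{smallmatrix} 1 & \bar t \\ 0 & 1\end{smallmatrix}\right)$. As $\bar t$ varies, the conjugates of these points form a constructible set of dimension $9 + 1 = 10$. So they contain a nonempty open subset of $\Xf^G_\FF$. Fix $\bar t$ and a lift $t_0 \in \Oc$.

Let $R'$ classify the lifts whose restriction to $\Gamma$ lies in the slice. Conjugating by a smooth formal subscheme of $G^\wedge$ transverse to the centralizer shows that $R_{\rhobar}$ is a power series ring in $9$ variables over $R'$. So $\dim R' = 2$. Let $t \in R'$ be the upper right entry of $\Phi$. We write down three solutions of \eqref{eq:sp4} over $\Oc[[t - t_0]]$, each with $y = 0$ and $\Phi = \left(\begin{smallmatrix} \alpha & t \\ 0 & \beta\end{smallmatrix}\right)$:
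\[
\begin{array}{c|cccc}
 & x & c & \alpha & \beta \\ \hline
\xi_0 & 0 & 0 & \kappa^{1/2} & \kappa^{-1/2} \\
\xi_1 & c_1^2 & c_1 & 1 & 1 - tc_1 \\
\xi_2 & 0 & c_2 & \kappa^{1/2} & \kappa^{-3/2}
\end{array}
\]
Here $c_1 = (\zeta - 1)/(\zeta + 1)$, so that $g(c_1^2) = 1$. The element $c_2$ is the root in the maximal ideal, given by Hensel's lemma, of
\begin{equation}\label{eq:c2}
2\kappa^{-1/2}tc_2 + g_1\kappa^{-3}c_2^2 = 1 - \kappa^{-2}.
\end{equation}
To check these solutions, note that $g(PP')P = g(x)P$ when $y = 0$. Also $P'g(PP')$ equals $g(c^2)P'$ when $x = c^2$, and $\kappa P' + \diag(0, g_1c^2)$ when $x = 0$.

We obtain surjections $\xi_i : R' \to \Oc[[t - t_0]]$, whose kernels are minimal primes. Let $\mathfrak{m}$ be the maximal ideal of the target. By \eqref{eq:c2},
\[ tc_2 \equiv \kappa - 1 \bmod c_2\mathfrak{m}, \qquad c_2^{-1}\frac{dc_2}{dt} \equiv -\bar t^{-1} \bmod \mathfrak{m}. \]
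Also $\kappa - 1 \in c_1\mathfrak{m}$, as $l$ is odd. So for both $i = 1$ and $i = 2$, the difference $\xi_i - \xi_0$ is congruent to $c_i \cdot (0, 1, 0, -t)$ modulo $c_i\mathfrak{m}$, in the coordinates $(x, c, \alpha, \beta)$. It follows that, for every $\varphi \in R'$,
\begin{equation}\label{eq:direction}
\frac{\xi_1(\varphi) - \xi_0(\varphi)}{c_1} \equiv \frac{\xi_2(\varphi) - \xi_0(\varphi)}{c_2} \mod \mathfrak{m}.
\end{equation}

Suppose that $R_{\rhobar} = B[[t_1, \ldots, t_{10}]]$ with $B$ finite. The $t_j$ are then coordinates on the formally smooth irreducible component defined by $\xi_0$. Since $t - t_0$ is also part of a coordinate system there, some $\partial t/\partial t_j$ is a unit. Composing $\partial/\partial t_j$ with the inclusion $R' \to R_{\rhobar}$ and the projection $R_{\rhobar} \to R'$, and rescaling, we get an $\Oc$-derivation $\eta$ of $R'$ with $\eta(t) = 1$.

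A derivation of a reduced ring preserves its minimal primes. So $\xi_i \circ \eta = \frac{d}{dt} \circ \xi_i$ for each $i$. Hence $\varphi = \eta(c)$ has $\xi_0(\varphi) = \xi_1(\varphi) = 0$ and $\xi_2(\varphi) = dc_2/dt$. Now \eqref{eq:direction} reads $0 = -\bar t^{-1}$, a contradiction.
\end{proof}

\end{document}
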